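\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{teor}{Theorem}[section]
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lemma}[teor]{Lemma}
\newtheorem{cor}[teor]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Chat}{\widehat{\mathbb C}}
\newcommand{\M}{\mathcal M}
\newcommand{\LL}{\mathcal L}
\newcommand{\WW}{\mathcal W}
\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathcal D}
\newcommand{\BB}{\mathcal B}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\hR}{\widehat R}
\newcommand{\hS}{\widehat S}
\newcommand{\hT}{\widehat T}
\newcommand{\hg}{\widehat g}

\title{A short proof of the qc compatibility of satellite copies of the Mandelbrot set}
\author{Claude}
\date{Autonomous unpublished manuscript}

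\begin{document}
\maketitle

\begin{abstract}
Any two satellite copies of the Mandelbrot set are related by a canonical homeomorphism, which comes from Douady--Hubbard straightening. Lomonaco and Petersen proved that it extends quasiconformally to neighbourhoods of the copies, roots included, when the two rotation numbers have the same denominator. We give a simpler proof. One surgery of Branner--Fagella type defines the extension on a whole truncated wake. Schottky's theorem shows that this extension is quasiconformal, and an elementary estimate shows that its domain and range are quasidisks. The proof needs no bound on the size of limbs, no space of quadratic-like germs, and no Lavaurs maps. The extension obtained also maps the $p/q$-limb onto the $p'/q$-limb.
\end{abstract}

\section{Introduction}

Let $Q_c(z)=z^2+c$. The points with bounded orbit form the filled Julia set $K_c$, and the parameters with $0\in K_c$ form the Mandelbrot set $\M$. For each irreducible fraction $p/q$ with $q\ge2$ there is one parameter at which $Q_c$ has a fixed point of multiplier $e^{2\pi ip/q}$. It is the root of the limb $\LL_{p/q}$ and of the \emph{satellite copy} $\M_{p/q}\subset\LL_{p/q}$. Straightening a quadratic-like restriction of $Q_c^q$ gives a homeomorphism $\chi_{p/q}:\M_{p/q}\to\M$, by the work of Douady and Hubbard \cite{DH2}, completed at the root by Ha\"{\i}ssinsky \cite{H}.

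Lyubich \cite{Ly} showed that $\chi_{p/q}$ is quasiconformal once a neighbourhood of the root is removed. What happens at the root was decided by Lomonaco and Petersen. In \cite{LP1} they showed that $\chi_{p'/q'}^{-1}\circ\chi_{p/q}$ has no quasiconformal extension if $q\ne q'$. In \cite{LP2} they proved the converse.

\begin{teor}[Lomonaco--Petersen]\label{main}
Let $p/q$ and $p'/q$ be irreducible. Then
$$\xi:=\chi_{p'/q}^{-1}\circ\chi_{p/q}:\M_{p/q}\to\M_{p'/q}$$
is the restriction of a quasiconformal homeomorphism from a neighbourhood of $\M_{p/q}$ onto a neighbourhood of $\M_{p'/q}$.
\end{teor}

In \cite{LP2} the theorem is stated in the parameter $\lambda=1-\sqrt{1-4c}$. This is a conformal coordinate near both limbs, so the two statements are equivalent. (For $q=1$ there is only one copy and nothing to prove.) The purpose of this paper is to give a short proof, which yields somewhat more.

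\begin{teor}\label{limbs}
There is a quasiconformal homeomorphism of $\Chat$ which agrees with $\xi$ on $\M_{p/q}$ and maps $\LL_{p/q}$ onto $\LL_{p'/q}$.
\end{teor}

Together with \cite{LP1}, either theorem gives the following.

\begin{cor}
The map $\chi_{p'/q'}^{-1}\circ\chi_{p/q}$ extends quasiconformally to a neighbourhood of $\M_{p/q}$ if and only if $q=q'$.
\end{cor}

\subsection{Strategy of the proof}

The proof in \cite{LP2} starts from two corresponding polynomials and interpolates between their dynamical planes. Keeping the dilatation bounded near the root takes parabolic implosion and Kapiamba's sharp Yoccoz inequality \cite{Kap}. The bound is carried to parameters in Lyubich's space of germs. The extension is then built separately on the dyadic wakes and on two cusps at the root.

Here we start from one polynomial and manufacture the other. The $q$ sectors at the fixed point $\alpha$ are conformally identified by the dynamics, so they can be rotated. Composing $Q_c$ with such a rotation changes the rotation number from $p/q$ to $p'/q$. In B\"ottcher coordinates the construction does not involve $c$, so its dilatation is uniform from the outset. This defines a map $\Phi$ on a truncated wake $\Omega$, which extends $\xi$ and is quasiconformal off $\M$ (Section \ref{dyn}).

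To treat the points of $\M$ we join the two polynomials by a holomorphic disk of deformations. Each deformed family has a complex tangent line, and so the ratio of two small differences of parameters is asymptotically a holomorphic function on this disk which omits $0$ and $1$. Schottky's theorem then bounds the distortion of $\Phi$ (Section \ref{par}).

Finally we show that $\Omega$ and $\Phi(\Omega)$ are quasidisks, so that $\Phi$ extends by reflection (Section \ref{root}). This is the only step which looks at near-parabolic dynamics. It compares two orbits with those of an affine map.

\medskip
\noindent\textbf{Earlier work.} Surgery between limbs of equal denominator is due to Branner and Fagella \cite{BF1,BF2}. They extended their homeomorphism to a neighbourhood of the limb without its root, quasiconformally outside the limb. As recorded in \cite{LP1}, they conjectured that it is the restriction of a quasiconformal map. Section \ref{dyn} is a self-contained version of their construction. It uses homogeneous interpolation on cones as in Jung \cite{J}, and the continuity argument of \cite{DH2}. Vertical vector fields, and the use of a Beltrami disk to bound a holonomy, come from Lyubich \cite{Ly}; Beltrami disks play the same role in \cite{LP2}. Contraction of quadratic differentials is Thurston's principle \cite{DH3}, whose infinitesimal use goes back to Epstein \cite{E}. The three-point argument is that of the $\lambda$-lemma \cite{MSS}. Lemma \ref{speed} is a variant of the ``tour de valse'' of \cite{DH1}. What is added here is the quasiconformality of the surgery map across $\M$ and across the root.

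\subsection{Preliminaries}\label{pre}

We write $\pm E$ for $E\cup(-E)$. The facts in this subsection are classical. See \cite{DH1,DH2,Mc,Mi} for the dynamics and \cite{A,LV,Kato} for the analysis.

\subsubsection{Rays, wakes and satellite copies}

Let $\CC=\{\zeta=x+iy:x>0\}/2\pi i\Z$, and let $G_c$ be the Green function of $K_c$. The inverse B\"ottcher map in logarithmic coordinates satisfies
$$\Psi_c(\zeta)=e^\zeta-\tfrac c2e^{-\zeta}+\cdots,\qquad \Psi_c(2\zeta)=Q_c(\Psi_c(\zeta)),\qquad G_c(\Psi_c(\zeta))=x .$$
It is holomorphic in $(c,\zeta)$ and univalent on a domain $\DD_c$. If $c\in\M$, then $\DD_c=\CC$ and the image is $\C\setminus K_c$. If $c\notin\M$, then $c=\Psi_c(\zeta_c)$, where $c\mapsto\zeta_c$ is the inverse of a conformal isomorphism $\Psi_\M:\CC\to\C\setminus\M$. In this case $\DD_c$ is $\CC$ minus the horizontal \emph{slits} which join the circle $x=0$ to the points $\zeta$ with $2^n\zeta=\zeta_c$, $n\ge1$. Its image then has full measure in $\C$.

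Let $c_0$ be the root of $\LL_{p/q}$. Let $\theta_j\in\R/2\pi\Z$, $j\in\Z/q$, be the unique cycle of angles of rotation number $p/q$ under doubling, in cyclic order, so that $2\theta_j=\theta_{j+p}$. Put $\hT_j=\{\theta_j<y<\theta_{j+1}\}\subset\CC$. We number the angles so that $\hT_0$ is the strip of width greater than $\pi$. Exactly two rational parameter rays land at $c_0$, those of angles $\theta_p$ and $\theta_{p+1}$. They bound the open wake $\WW$, whose closure meets the main cardioid only at $c_0$. The set $\WW\cap\M=\LL_{p/q}\setminus\{c_0\}$ is connected. We write $c_0'$ and $\WW'$ for the root and the wake of $p'/q$.

A parameter lies in $\WW$ if and only if the dynamical rays of angles $\theta_j$ land together at a repelling fixed point $\alpha$. They then cut the plane into open sectors $T_j$ corresponding to the $\hT_j$, with $0\in T_0$ and $c\in T_p$. For $j\neq0$ the map $Q_c:T_j\to T_{j+p}$ is an isomorphism, and $Q_c(T_0\cap-T_0)=T_p$. For $c=c_0$ the fixed point $\alpha$ is parabolic with one cycle of $q$ petals, which attracts the critical orbit. One of the $q$ rays lands along each repelling direction.

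For $c\in\WW\cap\M$ the sets $K_c\cap T_j$ are the components of $K_c\setminus\{\alpha\}$. Put $K_c^0=K_c\cap\overline{T_0}\cap-\overline{T_0}$. Such a parameter belongs to $\M_{p/q}$ if and only if the $Q_c^q$-orbit of $0$ stays in $K_c^0$. In that case the points whose $Q_c^q$-orbits stay in $K_c^0$ form the filled Julia set of a quadratic-like restriction of $Q_c^q$, and $\chi_{p/q}(c)$ is its hybrid class. Also $\xi(c_0)=c_0'$.

\subsubsection{Quasiconformal maps and other tools}

Besides the theorems of Montel, Hurwitz and Koebe, we use the following.
\begin{enumerate}
\item[(a)] A compactly supported Beltrami coefficient $\mu$ with $\|\mu\|_\infty<1$ has a unique \emph{normalized} solution, a quasiconformal map $z+O(1/z)$. It depends holomorphically on $\mu$. If the norms are at most $k<1$ and the supports lie in a fixed disk, the solutions form a compact family. If moreover the coefficients converge a.e.\ on an open set, their limit is the coefficient there of every limit map.
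\item[(b)] An orientation preserving homeomorphism $\Phi$ between plane domains is quasiconformal if and only if its circular distortion
$$\limsup_{r\to0}\frac{\max_{|a-c|=r}|\Phi(a)-\Phi(c)|}{\min_{|b-c|=r}|\Phi(b)-\Phi(c)|}$$
is bounded independently of $c$.
\item[(c)] A Jordan curve which is locally a bi-Lipschitz image of an interval is a quasicircle. A quasiconformal map between quasidisks extends to a quasiconformal homeomorphism of $\Chat$.
\item[(d)] (Lindel\"of) If a bounded holomorphic function on a half-disk or a sector has a limit along a curve ending at the centre, then it has the same non-tangential limit there.
\item[(e)] (Schottky) If $J$ is holomorphic on $\{|t|<r\}$ with $r>1$, omits $0$ and $1$, and $|J(0)|=1$, then $|J(1)|\le C(r)$.
\item[(f)] Let $T$ be a bounded operator between Banach spaces with $\|\psi\|\le C(\|T\psi\|+\|P\psi\|)$ for some compact operator $P$. Then $T$ has closed range and finite-dimensional kernel. The index is constant along a norm-continuous path of such operators.
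\end{enumerate}

\section{Ploughing in the dynamical plane}\label{dyn}

Put $m=p'-p$. Define $n_j,n_j'\in\{0,\dots,q-1\}$ by $j+n_jp\equiv j+n_j'p'\equiv0\pmod q$. We have isomorphisms
$$\widehat\tau_j:\hT_j\to\hT_0,\quad \zeta\mapsto2^{n_j}\zeta,\qquad\text{and}\qquad\tau_j=Q_c^{n_j}:T_j\to T_0\quad(c\in\WW).$$
The maps $\tau_{j+m}^{-1}\circ\tau_j$ rotate the sectors by $m$ steps. They multiply the potential by $2^{d_j}$, where $d_j=n_j-n_{j+m}$, and so they do not match along the rays. We repair this once, in $\CC$.

\subsection{The model}

Consider the cones
$$\hS_j(a)=\{i\theta_j+w:\ 0<\Re w\le x_0,\ |\Im w|\le a\Re w\},\qquad \hS(a)=\bigcup\nolimits_j\hS_j(a),\qquad \hS=\hS(1).$$
Here $x_0$ is so small that the $2q$ sets $\hS_j(2)$ and $\hS_j(2)+\pi i$ are disjoint. Fix a smooth function $\varpi:\R\to[0,1]$ which is $0$ on $(-\infty,-\frac12]$ and $1$ on $[\frac12,\infty)$. Define a smooth partition of unity $(\varpi_j)$ on $\{x<x_0\}$ as follows. On $\hT_j\setminus\hS$ let $\varpi_j=1$. On $\hS_j(1)$ let $\varpi_j=\varpi(\Im w/\Re w)$ and $\varpi_{j-1}=1-\varpi_j$. For small $x$ put
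\begin{equation}\label{R}
\begin{aligned}
\hR&=\widehat\tau_{j+m}^{-1}\circ\widehat\tau_j&&\text{on }\hT_j\setminus\hS,\\
\hR(i\theta_j+w)&=i\theta_{j+m}+2^{\,d_j\varpi_j+d_{j-1}\varpi_{j-1}}\,w&&\text{on }\hS_j(2).
\end{aligned}
\end{equation}
The two formulas agree where both apply. They define a diffeomorphism between neighbourhoods of the end $x=0$ of $\CC$. It is quasiconformal because the second formula is homogeneous in $w$.

Put $\hg(\zeta)=\hR(2\zeta)$. This map sends the $j$-th cone to the $(j+p')$-th and preserves $\arg w$. In $q$ steps it visits every cone once, and $\sum_jd_j=0$. Hence
\begin{equation}\label{cone}
\hg^{\,q}(i\theta_j+w)=i\theta_j+2^qw\qquad\text{on }\hS_j(2),
\end{equation}
as long as \eqref{R} applies at each step.

\begin{lemma}\label{model}
There is a quasiconformal diffeomorphism $\hR$ of $\CC$, given by \eqref{R} for small $x$ and equal to the identity for $x\ge2$, with the following property. There is a quasiconformal diffeomorphism $h$ of $\CC$, equal to the identity for $x\ge1$, such that $h\circ\hg=2h$.
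\end{lemma}

\begin{proof}
Let $\beta_j=n_j-n_j'/q\ge0$, and define a height function by $\Gamma=x\cdot2^{\sum\beta_j\varpi_j}$. We claim that for small $x$
\begin{equation}\label{height}
\Gamma\circ\hg\ge2^{1/q}\,\Gamma .
\end{equation}
The set $Y=\hS\cup\bigcup_{j\ne0}\hT_j$ is disjoint from $Y+\pi i$. If $\zeta\notin Y+\pi i$, then $\varpi_{j+p'}(\hg(\zeta))=\varpi_{j+p}(2\zeta)=\varpi_j(\zeta)$ for all $j$. So the increment of $\log_2\Gamma$ is a convex combination of the numbers
$$1+d_{j+p}+\beta_{j+p'}-\beta_j=(1+n_{j+p}-n_j)+(n_j'-n_{j+p'}')/q .$$
These equal $1/q$ for $j\ne0$ and $q-1+1/q$ for $j=0$. If $\zeta\in Y+\pi i$, then $\Gamma(\zeta)=x\le\Gamma(\zeta+\pi i)$ and $\hg(\zeta)=\hg(\zeta+\pi i)$, so the previous case applies. This proves \eqref{height}.

For small $\gamma$ the sets $A=\{\Gamma\le\gamma\}$ and $B=\hR^{-1}(A)$ are collars of the end $x=0$, bounded by smooth Jordan curves. By \eqref{height}, the set $B_0=\{\zeta:2\zeta\in B\}$ lies in the interior of $A$. Choose a slightly larger smooth collar $B'\supset B$ such that $\{\zeta:2\zeta\in B'\}\subset A$. Extend $\hR|_B$ to a diffeomorphism of $\CC$ which maps $B'$ onto $\{x\le1\}$ and is the identity for $x\ge2$.

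By \eqref{height} every orbit of $\hg$ leaves $B_0$. One step later it is outside $A$. After one more step it is in $\{x>1\}$, where $\hg$ is doubling. While the orbit is in $B_0$, the steps are conformal until it meets $\hS\cup(\hS+\pi i)$. From then on it runs through $\hS$, where each block of $q$ steps is conformal by \eqref{cone}. So the dilatation of every iterate of $\hg$ is at most that of $\hR$ raised to the power $q+2$.

Let $h_0=\id$. Let $h_{n+1}$ be the lift defined by $2h_{n+1}=h_n\circ\hg$ which is the identity for $x\ge1$. The $h_n$ are uniformly quasiconformal diffeomorphisms, and $h_{n+1}=h_n$ on $\hg^{-n}\{x\ge1\}$. These sets exhaust $\CC$, and so do their images $\{x\geq 2^{-n}\}$. Take $h=\lim h_n$.
\end{proof}

Let $\kappa$ be the dilatation of $h$ and $\widehat\mu$ its Beltrami form. The form $\widehat\mu$ is smooth and $\hg$-invariant, and it vanishes for $x\ge1$. Being quasiconformal, $h$ extends to a homeomorphism of the circle $x=0$.

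\subsection{The surgery}

Fix $\eta>0$ so small that \eqref{R} holds for $x\le\eta$. Consider the trapezoid
$$\{0<x\le\eta,\quad \theta_p+2x\le y\le\theta_{p+1}-2x\}.$$
Its boundary in $\CC$ is an arc $\Upsilon$ made of three segments. By (d), $\Psi_\M(\Upsilon)\cup\{c_0\}$ is a Jordan curve. Let $\Omega$ be the domain it bounds, and put $\Omega^*=\overline\Omega\setminus\{c_0\}$. Then $\LL_{p/q}\setminus\{c_0\}\subset\Omega\subset\Omega^*\subset\WW$, and $\Omega^*\setminus\M$ is the image of the trapezoid.

Let $c\in\Omega^*$. No slit meets the interior of $\hS(2)$: otherwise the tip of the slit, and hence $\zeta_c$, would lie in that interior. By (d) the set $S_c=\Psi_c(\hS)\cup\{\alpha\}$ is compact. It depends continuously on $c$, since near $\alpha$ it is generated from a compact piece by the contracting branch of $Q_c^{-q}$.

The map $\widehat\tau_j$ takes the slits in $\hT_j$ onto the slits in $\hT_0$, because the strips $2^n\hT_j$ with $1\le n\le n_j$ do not contain $\zeta_c$. Hence $\hR(\DD_c)=\DD_c$. Define $R_c(\alpha)=\alpha$ and
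$$R_c=\Psi_c\circ\hR\circ\Psi_c^{-1}\ \text{ on }\Psi_c(\DD_c),\qquad R_c=\tau_{j+m}^{-1}\circ\tau_j\ \text{ on }(T_j\cap\{G_c<\eta\})\setminus S_c .$$
These open sets cover $\C\setminus\{\alpha\}$ and the formulas agree on overlaps. The first formula permutes the points of $\Psi_c(\DD_c)$, and the second permutes the remaining points. Both tend to $\alpha$ at $\alpha$. So $R_c$ is a quasiconformal homeomorphism of $\C$ which preserves $K_c$ and depends continuously on $c$.

Put $g_c=R_c\circ Q_c$. This map is even, and $g_c\circ\Psi_c=\Psi_c\circ\hg$. It is holomorphic on
$$U_c=\{G_c<\eta/2\}\setminus\pm S_c\ \supset\ K_c\setminus\{\pm\alpha\}.$$

\begin{lemma}\label{return}
We have $g_c^{n_j'}=\tau_j$ on $K_c\cap T_j$. We have $g_c^q=Q_c^q$ on a neighbourhood of $K_c^0$, which contains a disk about $\alpha$ of radius locally uniform in $c$.
\end{lemma}

\begin{proof}
By definition $\tau_{j+p'}\circ g_c=\tau_j$ on $U_c\cap T_j$ for $j\ne0$, and $\tau_{p'}\circ g_c=Q_c^q$ on $U_c\cap T_0\cap-T_0$. This gives the first claim, and the second near $K_c^0\setminus\{\pm\alpha\}$. Near $\alpha$ it gives $\tau_j\circ g_c^q=Q_c^q\circ\tau_j=\tau_j\circ Q_c^q$ on $T_j\setminus S_c$. On $S_c$ use \eqref{cone}, and near $-\alpha$ use evenness.
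\end{proof}

Let $\mu_c=(\Psi_c)_*\widehat\mu$ on $\Psi_c(\DD_c)$ and $\mu_c=0$ elsewhere. This form is $g_c$-invariant, hence even. Fix $r>1$ with $r\|\widehat\mu\|_\infty<1$, and let $\Delta=\{|t|<r\}$. For $t\in\Delta$ let $\phi_{t,c}$ be the normalized solution for $t\mu_c$; it is odd. Put
$$F_{t,c}=\phi_{t,c}\circ g_c\circ\phi_{t,c}^{-1}.$$
A holomorphic map which preserves $\mu_c$ also preserves $t\mu_c$. Therefore $F_{t,c}$ is holomorphic on $\phi_{t,c}(U_c)$, and $F_{t,c}^q$ is holomorphic near $\phi_{t,c}(\alpha)$. For $t=1$ the map is holomorphic everywhere, so
$$F_{1,c}=Q_{\Phi(c)}$$
for some parameter $\Phi(c)$. This defines $\Phi:\Omega^*\to\C$.

We record each deformation by a point of the Banach space $X$ of bounded holomorphic functions on $\{x>1\}\subset\CC$:
$$u(t,c)=\phi_{t,c}\circ\Psi_c-\exp .$$
By uniqueness of B\"ottcher coordinates,
\begin{equation}\label{ends}
u(0,c)=\Psi_c-\exp,\qquad u(1,c)=\Psi_{\Phi(c)}-\exp\qquad\text{for large }x.
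\end{equation}

\begin{lemma}\label{inj}
For each $t\in\Delta$ the map $c\mapsto u(t,c)$ is injective on $\Omega^*$.
\end{lemma}

\begin{proof}
Suppose $u(t,a)=u(t,b)$. The maps $\phi_{t,a}\circ\Psi_a$ and $\phi_{t,b}\circ\Psi_b$ both have Beltrami form $t\widehat\mu$, so they agree on the connected set $\DD_a\cap\DD_b$. Thus $\phi_{t,b}^{-1}\circ\phi_{t,a}$ equals the conformal map $\Psi_b\circ\Psi_a^{-1}$ between subsets of full measure of $\C\setminus K_a$ and $\C\setminus K_b$. It therefore sends almost every point of $K_a$ into $K_b$. Since $\mu_a$ and $\mu_b$ vanish on these sets, it is conformal almost everywhere. Hence it is the identity, $\Psi_a=\Psi_b$, and $a=b$.
\end{proof}

\begin{lemma}\label{cont}
Let $(t_n,c_n)\to(t,c)$ in $\Delta\times\Omega^*$. Then $F_{t_n,c_n}\to F_{t,c}$ locally uniformly, and $\phi_{t_n,c_n}\to\phi_{t,c}$ uniformly outside the interior of $K_c$.
\end{lemma}

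\begin{proof}
We have $\mu_{c_n}\to\mu_c$ a.e.\ outside $K_c$. By (a) this settles the case $c\notin\M$.

Let $c$ be interior to $\M$. The area of $K_c$ is $\pi(1-\sum k|b_k(c)|^2)$, where $b_k(c)$ is the coefficient of $e^{-k\zeta}$ in $\Psi_c$. This is continuous near $c$, because $(\sqrt k\,b_k)$ is a bounded holomorphic map into $\ell^2$. The area of $K_{c_n}\setminus K_c$ tends to $0$, and hence so does that of $K_c\setminus K_{c_n}$. Thus $\mu_{c_n}\to\mu_c$ in measure, and (a) applies again.

Let $c\in\partial\M$, and let $\phi$ be a limit of the $\phi_{t_n,c_n}$. Its Beltrami form is $t\mu_c+\sigma$, with $\sigma$ supported on $K_c$. The corresponding limit $\phi\circ g_c\circ\phi^{-1}$ of the $F_{t_n,c_n}$ is holomorphic on $\phi(U_c)$, so $\sigma$ is $g_c$-invariant. By Lemma \ref{return} it is invariant under the $\tau_j$, hence under $R_c$, hence under $Q_c$. For $|s|\,\|\sigma\|_\infty<1$, the normalized solution $w_s$ for $s\sigma$ conjugates $Q_c$ to $Q_{w_s(c)}$. The holomorphic function $s\mapsto w_s(c)$ takes values in $\M$ and takes the boundary value $c$, so it is constant. Thus $w_1$ commutes with $Q_c$. It is conformal and normalized outside $K_c$, so it is the identity there. In particular it preserves the sectors and commutes with $g_c$. Since $\phi=\phi_{t,c}\circ w_1$, both claims follow.
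\end{proof}

\begin{prop}\label{Phi}
The map $\Phi:\Omega^*\to\C$ is continuous and injective. It maps $\Omega^*\cap\M$ into $\WW'\cap\M$, and it agrees with $\xi$ on $\M_{p/q}\setminus\{c_0\}$. There is a constant $\omega\in2\pi\mathbb Q$ such that
\begin{equation}\label{outside}
\Phi(c)=\Psi_\M\bigl(h(\hR(\zeta_c))+i\omega\bigr)\qquad\text{for }c\in\Omega^*\setminus\M .
\end{equation}
\end{prop}

\begin{proof}
Continuity follows from Lemma \ref{cont}, and injectivity from Lemma \ref{inj} and \eqref{ends}. Write $c'=\Phi(c)$ and $\phi=\phi_{1,c}$.

Let $c\notin\M$. Then $c'=\phi(\Psi_c(\hR(\zeta_c)))$ escapes under $Q_{c'}$. By \eqref{ends}, for large $n$,
$$2^n\zeta_{c'}=\hg^{\,n}(\hR(\zeta_c))=2^nh(\hR(\zeta_c)).$$
So $\zeta_{c'}-h(\hR(\zeta_c))\in2\pi i\mathbb Q$. This difference is continuous on the connected set $\Omega^*\setminus\M$, hence constant.

Let $c\in\M$. Then $K_{c'}=\phi(K_c)$ is connected, and $\phi\circ\Psi_c=\Psi_{c'}\circ h$ by analytic continuation. The points $h(i\theta_j)$ form a cycle of rotation number $p'/q$ under doubling. By (d), the rays of $Q_{c'}$ with these angles land at the repelling fixed point $\phi(\alpha)$. So $c'\in\WW'$. The odd map $\phi$ matches the components of $K_c\setminus\{\alpha\}$ and $K_{c'}\setminus\{\phi(\alpha)\}$ which contain $0$, and therefore $\phi(K_c^0)=K_{c'}^0$. By Lemma \ref{return} it conjugates $Q_c^q$ to $Q_{c'}^q$ near these sets, and $\bar\partial\phi=0$ a.e.\ on $K_c$. So if $c\in\M_{p/q}$, then $c'\in\M_{p'/q}$ and $\phi$ is a hybrid equivalence between the two quadratic-like restrictions. That is, $c'=\xi(c)$.
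\end{proof}

\section{Harvesting in the parameter plane}\label{par}

\begin{teor}\label{qc}
The map $\Phi$ is quasiconformal on $\Omega$.
\end{teor}

By \eqref{outside}, only the points of $\M$ need attention. Fix $c_*\in\Omega\cap\M$. We shall deduce the theorem from the existence of complex tangent lines.

\begin{prop}\label{tangent}
For each $t_*\in\Delta$ there is a complex line $X_{t_*}\subset X$ with the following property. As $(t,a,b)\to(t_*,c_*,c_*)$ with $a\ne b$, the line spanned by $u(t,b)-u(t,a)$ converges to $X_{t_*}$.
\end{prop}

\subsection{Vertical vector fields}

Fix $t_*$, and write
$$\phi=\phi_{t_*,c_*},\qquad F=F_{t_*,c_*},\qquad f=F^q,\qquad K=\phi(K_{c_*}),\qquad U=\phi(U_{c_*}).$$
In this section $\alpha$ denotes the image under $\phi$ of the fixed point. The map $F$ is even. It is holomorphic on $U\supset K\setminus\{\pm\alpha\}$, and its only critical point is the simple one at $0\in K$. All orbits outside $K$ tend to $\infty$. Near $\alpha$ the map $f$ is holomorphic, and $\alpha$ is a repelling fixed point of $f$. Every component of $U$ meets $\C\setminus K$, because $\partial U\cap K=\{\pm\alpha\}$.

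Let $v$ be an odd holomorphic function on $\Chat\setminus K$. Call $v$ \emph{vertical} if there are an even holomorphic function $\dot F$ on $U$ and a holomorphic function $\dot f$ near $\alpha$ such that
\begin{align}
\dot F&=v\circ F-F'v&&\text{on }U\setminus K,\label{v1}\\
\dot f&=v\circ f-f'v&&\text{near $\alpha$, outside }K,\label{v2}\\
\dot f\circ F+(f'\circ F)\,\dot F&=\dot F\circ f+(F'\circ f)\,\dot f&&\text{near $\alpha$, in }U.\label{v3}
\end{align}
The last equation is the linearization of $f\circ F=F\circ f$.

Let $(t_n,a_n,b_n)\to(t_*,c_*,c_*)$ with $a_n\ne b_n$. Put $F_n=F_{t_n,a_n}$ and $\widetilde F_n=F_{t_n,b_n}$, and let $f_n$ and $\widetilde f_n$ be their $q$-th iterates. The map
$$H_n=(\phi_{t_n,b_n}\circ\Psi_{b_n})\circ(\phi_{t_n,a_n}\circ\Psi_{a_n})^{-1}=z+O(1/z)$$
is odd and conformal, and it conjugates $F_n$ to $\widetilde F_n$. By Lemma \ref{cont}, $H_n\to\id$ on $\Chat\setminus K$, and $F_n,\widetilde F_n\to F$ on $U$, and $f_n,\widetilde f_n\to f$ on a small disk $D$ about $\alpha$. In each case the maps are eventually holomorphic near any given compact subset, and converge uniformly there.

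\begin{lemma}\label{limit}
There are $\delta_n>0$ such that a subsequence of $(H_n-\id)/\delta_n$ converges locally uniformly on $\Chat\setminus K$ to a vertical function $v\ne0$.
\end{lemma}

\begin{proof}
Take $D$ so small that $f$ is expanding on it and $F^j(D)\cap-D=\emptyset$ for $0\le j\le q$. Choose disks $D_1\Subset D_0\Subset D$ about $\alpha$ with $F(D_1)\cup f(D_1)\subset D_0$. Choose a compact neighbourhood $E_2\subset U$ of $K\setminus\pm D_1$. Then choose a compact set $E_1\subset\Chat\setminus K$ such that $\pm D_1$ and the interiors of $E_1$ and $E_2$ cover $\Chat$. Put
$$\delta_n=\sup_{E_1}|H_n-\id|+\sup_{E_2}|\widetilde F_n-F_n|+\sup_{D_0}|\widetilde f_n-f_n| .$$
This is positive by Lemma \ref{inj}. Say that $H$, $F$ or $f$ is \emph{controlled} at $z$ if the corresponding difference is $O(\delta_n)$ on a fixed neighbourhood of $z$. We use the identities
\begin{align}
\widetilde F_n\circ H_n-\widetilde F_n&=(H_n-\id)\circ F_n-(\widetilde F_n-F_n),\label{i1}\\
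\widetilde f_n\circ\widetilde F_n-\widetilde f_n\circ F_n&=(\widetilde F_n\circ\widetilde f_n-F_n\circ f_n)-(\widetilde f_n-f_n)\circ F_n,\label{i2}
\end{align}
and also \eqref{i1} with $f$ in place of $F$.

\emph{$H$ is controlled at every $z\notin K$.} The orbit of $z$ eventually stays in the interior of $E_1$, and we argue backwards along it. If $z$ is interior to $E_2$, then $F'(z)\ne0$, and \eqref{i1} carries control from $F(z)$ to $z$. If $z\in D_1$, the same identity for $f$ carries control from $f(z)$ to $z$. For $z\in-D_1$ use oddness.

\emph{$F$ is controlled at every $z\in U$.} For $z\notin K$ this now follows from \eqref{i1}. For $z\in K\setminus\pm D_1$ it holds by the choice of $E_2$. If $z\in K\cap D_1$ and $z\neq\alpha$, then \eqref{i2} carries control from $f(z)$ to $z$, and the $f$-orbit of $z$ reaches $K\cap D_0\setminus D_1$. For $z\in -D_1$ use evenness.

\emph{$f$ is controlled at every $z\in D$.} For $z\notin K$ use \eqref{i1} for $f$. For $z\in K\setminus\{\alpha\}$ use $f=F^q$. Finally $\alpha\in D_0$.

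By Montel's theorem, along a subsequence the three differences divided by $\delta_n$ converge locally uniformly to functions $v$, $\dot F$, $\dot f$ on $\Chat\setminus K$, $U$, $D$. By the definition of $\delta_n$ these are not all zero. The identities give \eqref{v1}--\eqref{v3}. If $v$ were zero, then \eqref{v1}, \eqref{v2} and the identity theorem would make $\dot F$ and $\dot f$ zero too.
\end{proof}

\begin{lemma}\label{dim}
The space of vertical functions has dimension at most one.
\end{lemma}

\begin{proof}
\emph{Bounds at $\alpha$.} Let $v$ be vertical, and put $\Sigma=\phi(\Psi_{c_*}(\hS(2)))\cup\{\alpha\}$. In a small punctured neighbourhood of $\alpha$, both $\Sigma$ and $\overline{\C\setminus\Sigma}$ are invariant under the contraction $f^{-1}$. They have compact fundamental pieces in $\C\setminus K$ and in $U$ respectively. We follow backward orbits from these pieces. Since $|f'(\alpha)|>1$, equation \eqref{v2} shows that $v$ is bounded on $\Sigma\setminus\{\alpha\}$. Next,
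$$F'=(F'\circ f)\cdot\frac{f'}{f'\circ F},$$
and the last factor tends to $1$ geometrically along backward orbits. So $F'$ and $1/F'$ are bounded near $\alpha$ outside $\Sigma$. Then \eqref{v3} shows that $\dot F$ is bounded there as well.

Define a weight $\rho$ outside $\Sigma$ by $\rho=\prod_{j=0}^{q-1}|(F^j)'|^{1/q}$ near $\alpha$ and $\rho=1$ elsewhere. It is bounded above and below. There are a small disk $D_2$ about $\alpha$ and a constant $\vartheta<1$ such that
\begin{equation}\label{weight}
\frac{\rho(z)^2}{\rho(F(z))^2|F'(z)|^2}=|f'(z)|^{-2/q}\le\vartheta\qquad\text{on }D_2\setminus\Sigma .
\end{equation}

\emph{Two domains.} For small $\gamma$ let
$$V=\bigl(K\cup\phi(\Psi_{c_*}\{\Gamma<\gamma\})\bigr)\setminus\Sigma,\qquad V'=F^{-1}(V).$$
The set $V$ consists of $q$ Jordan domains whose closures meet at $\alpha$. We have $\overline{V'}\setminus\{\pm\alpha\}\subset U$. By \eqref{height} and the invariance of the cones, $V'\subset V$, and $V'$ omits an open part of each component of $V$. For the same reasons $\overline{V'}$ meets $\partial V$ only along $\partial\Sigma$. So for small $\gamma$ the set $E=\overline{V'\setminus D_2}$ is a compact subset of $V$.

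The boundaries of $V$ and $V'$ are piecewise smooth away from $\pm\alpha$, since $\widehat\mu$ is smooth. They have finite length, since their ends at $\alpha$ are $f^{-1}$-invariant and $V'=-V'$. By the bounds above and by symmetry, $v$ is bounded outside $V'$, the function $\dot F$ is bounded on $V'$, and $1/F'$ is bounded on $V'$ away from $0$.

\emph{The push-forward operator.} Let $\BB$ be the Banach space of bounded continuous functions on $\overline V\setminus\{\alpha\}$ which are holomorphic in $V$, with the norm $\|\psi\|=\sup_V|\psi|/\rho^2$. Let $\BB_0$ be the hyperplane $\psi(0)=0$. Define $F_*:\BB_0\to\BB$ by
$$F_*\psi(w)=\sum_{F(z)=w}\frac{\psi(z)}{F'(z)^2}=\frac{\psi(z)+\psi(-z)}{F'(z)^2}.$$
There is no pole at the critical value, because $\psi(0)=0$. At most one of the points $\pm z$ lies in $D_2$. So \eqref{weight}, together with the maximum principle near the critical value, gives
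$$\|F_*\psi\|\le\vartheta\|\psi\|+C\max_E|\psi| .$$
Restriction to $E$ is a compact operator. Thus (f) applies to $I-sF_*$ for $0\le s\le1$, where $I:\BB_0\to\BB$ is the inclusion. Hence $I-F_*$ has the same index as $I$, namely $-1$. It is also injective. Indeed, if $\psi=F_*\psi$, then the area integrals satisfy
$$\iint_V|\psi|=\iint_V|F_*\psi|\le\iint_{V'}|\psi|,$$
which forces $\psi=0$. So the range of $I-F_*$ has codimension one in $\BB$.

\emph{Duality.} A vertical $v$ defines a functional $\ell_v(\psi)=\int_{\partial V}\psi v\,dz$ on $\BB$. It determines $v$, since Cauchy's formula gives $\ell_v(1/(z-w))=-2\pi i\,v(w)$ for $w\notin\overline V$. Let $\psi\in\BB_0$. Cauchy's theorem on $V\setminus\overline{V'}$ and \eqref{v1} give
$$\ell_v(\psi)=\int_{\partial V'}\psi v\,dz=\int_{\partial V'}\frac{\psi\cdot(v\circ F)}{F'}\,dz-\int_{\partial V'}\frac{\psi\dot F}{F'}\,dz=\ell_v(F_*\psi).$$
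Here the last integral vanishes because its integrand is bounded and holomorphic in $V'$. The points $\pm\alpha$ contribute nothing, since all the integrands are bounded. Thus every $\ell_v$ annihilates the same subspace of codimension one.
\end{proof}

\begin{proof}[Proof of Proposition \ref{tangent}]
For any sequence as above,
$$u(t_n,b_n)-u(t_n,a_n)=(H_n-\id)\circ\phi_{t_n,a_n}\circ\Psi_{a_n}.$$
By Lemma \ref{limit}, after division by $\delta_n$ a subsequence converges in $X$ to $v\circ\phi\circ\Psi_{c_*}\ne0$, with $v$ vertical. By Lemma \ref{dim} the line spanned by this limit does not depend on the sequence.
\end{proof}

\subsection{Proof of Theorem \ref{qc}}

Let $a_n\ne b_n$ tend to $c_*$, with $|a_n-c_*|=|b_n-c_*|$. Put
$$A_n(t)=u(t,a_n)-u(t,c_*),\qquad B_n(t)=u(t,b_n)-u(t,c_*).$$
Given $t_*\in\Delta$, choose a point evaluation $\ell$ on $X$ which is non-zero on $X_{t_*}$. By Proposition \ref{tangent} there is $\varepsilon>0$ such that
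$$|\ell(u(t,b)-u(t,a))|\ge\varepsilon\|u(t,b)-u(t,a)\|$$
for all $(t,a,b)$ near $(t_*,c_*,c_*)$. So on a disk about $t_*$ the functional $\ell$ is non-zero on each $X_t$. By Lemma \ref{inj}, for large $n$ the function
$$J_n(t)=\ell(A_n(t))/\ell(B_n(t))$$
is holomorphic on this disk and omits $0$ and $1$. Hence the $J_n$ form a normal family there.

For fixed $t$, the lines spanned by $A_n(t)$ and $B_n(t)$ both tend to $X_t$. So another choice of $\ell$ changes $J_n(t)$ by a factor tending to $1$, and $|J_n(t)|\sim\|A_n(t)\|/\|B_n(t)\|$. Along a diagonal subsequence the local limits therefore fit together to a holomorphic map $J:\Delta\to\Chat$. By Hurwitz's theorem it is constant or omits $0,1,\infty$.

Near $\M$, the map $c\mapsto\Psi_c-\exp\in X$ is holomorphic with non-zero derivative, since the coefficient of $e^{-\zeta}$ is $-c/2$. So \eqref{ends} gives
$$|J(0)|=1,\qquad|J(1)|=\lim\frac{|\Phi(a_n)-\Phi(c_*)|}{|\Phi(b_n)-\Phi(c_*)|}.$$
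By (e) the circular distortion of $\Phi$ at $c_*$ is at most $\max(1,C(r))$, and $r$ does not depend on $c_*$. On $\Omega\setminus\M$ the map is quasiconformal by \eqref{outside}; in particular $\Phi$ preserves orientation. The theorem follows from (b). \qed

\section{Extension across the root}\label{root}

\subsection{The truncated wake is a quasidisk}

Let $\lambda=\lambda(c)$ be the multiplier of $\alpha$. Then $\epsilon=\Log\lambda^{q^2}$ is a conformal coordinate near $c_0$ which vanishes at $c_0$. For either angle $\theta$ of $c_0$ and for large $s$, put
$$L_\theta(s)=\frac{2\pi i}{\epsilon(\Psi_\M(i\theta+2^{-qs}))}.$$

\begin{lemma}\label{speed}
As $s\to+\infty$, the difference $L_\theta(s+1)-L_\theta(s)$ tends to $1$ for one of the two angles and to $-1$ for the other.
\end{lemma}

\begin{proof}
We find the points of the ray by making the forward orbit of the critical value meet the backward orbit of a point on a dynamical ray.

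\emph{A chart.} Remove the non-resonant terms of degree at most $2q$ at $\alpha$, by a change of variable holomorphic in $c$. Then $f=Q_c^q$ takes the form $\lambda^qz(1+az^q+O(z^{2q}))$, with $a(c_0)\ne0$. In the variable $w=-e^\epsilon/(qaz^q)$ it becomes
\begin{equation}\label{affine}
w\mapsto e^{-\epsilon}w+1+O(1/w),
\end{equation}
uniformly for small $\epsilon$. For $c=c_0$ we have $w(f^n(c))=n+o(n)$. On $\{|w|\text{ large}\}\setminus i\R_+$ choose the branch of $z(w)$ whose image contains the tail of this orbit. It sends the negative axis to a repelling direction. Let $\theta_j$ be the angle of the ray which lands in that direction, and put $z_\sigma=\Psi_c(i\theta_j+2^{-q\sigma})$. For $c=c_0$ we have $w(z_\sigma)=-\sigma+o(\sigma)$. The maps $f^{\pm1}$ multiply $z$ by factors close to $1$. So they respect the chosen branch on $\Pi=\{|w|>r_0,\ |\arg(iw)|<3\pi/4\}$, for $r_0$ large.

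\emph{Two orbits.} Fix a small $\delta>0$, then a large integer $k_0$. Let $s$ be a much larger real number, and let $|s\epsilon-2\pi i|\le\delta$. The function
$$A(\sigma)=\frac{1-e^{-\sigma\epsilon}}{1-e^{-\epsilon}},\qquad\sigma\in\R,$$
satisfies $A(\sigma+1)=e^{-\epsilon}A(\sigma)+1$. For $\epsilon=2\pi i/s$ it is asymptotic to $\frac s\pi e^{-\pi i\sigma/s}\sin(\pi\sigma/s)$. If $|\sigma|\le s/2$, this number lies in the closed lower half-plane and has modulus at least $2|\sigma|/\pi$. Hence, for $k_0\le|\sigma|\le s/2+2$, the disk of radius $|\sigma|/4$ about $A(\sigma)$ lies in $\Pi\cap\{|w|\ge|\sigma|/4\}$. Also $|e^{\sigma\epsilon}|\le2$ for $|\sigma|\le s/2+2$.

Keep the definition of $z_\sigma$ for $k_0\le\sigma\le k_0+1$. For larger $\sigma$ define it by $z_{\sigma+1}=f^{-1}(z_\sigma)$, using the local inverse. Consider the errors
$$e(n)=w(f^n(c))-A(n),\qquad e(-\sigma)=w(z_\sigma)-A(-\sigma).$$
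For $n=k_0$ and $\sigma\in[k_0,k_0+1]$ they are at most $k_0/20$ in modulus, since $c$ is close to $c_0$. As long as $|e(\sigma)|\le|\sigma|/4$, a further step of $f^{\pm1}$ multiplies the error by $e^{\mp\epsilon}$ and adds $O(1/|\sigma|)$, by \eqref{affine}. So, with $C$ independent of $k_0$ and $s$,
$$|e(\sigma)|\le k_0/10+C\log(|\sigma|/k_0).$$
If $k_0\ge10C$ this is less than $|\sigma|/4$. By induction both orbits stay in the chart up to time $s/2+2$, and the errors are $O(\log s)$.

\emph{Matching.} For an integer $n$ with $|n-s/2|\le1$, consider the holomorphic function
$$E_s(\epsilon)=w(f^n(c))-w(z_{s-n}).$$
As $s\to\infty$, we have $E_s(Z/s)/s\to2\sinh(Z/2)/Z$ uniformly for $|Z-2\pi i|\le\delta$. The limit has a simple zero at $2\pi i$, with derivative $-1/(2\pi i)$. So $E_s$ has a unique zero $\epsilon(s)$, and $s\epsilon(s)\to2\pi i$. The equation $f^n(c)=z_{s-n}$ does not depend on the choice of $n$, so $\epsilon(s)$ is continuous in $s$.

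The corresponding parameter $c(s)$ satisfies $f^k(c)=z_{s-k}$ for an integer $k$ with $s-k\in[k_0,k_0+1]$. That is, $2^{qk}\zeta_c=i\theta_j+2^{-q(s-k)}$. So $c(s)$ has potential $2^{-qs}$ and a rational angle $\theta$, which is constant by continuity. Since $c(s)\to c_0$, this is one of the two angles of $c_0$, and $L_\theta(s)=2\pi i/\epsilon(s)$.

Now use the same $n$ for $s$ and $s+1$. At $\epsilon=\epsilon(s+1)$ we have $z_{s-n}=f^{n+1}(c)$, so by \eqref{affine}
$$E_s(\epsilon)=(1-e^{-\epsilon})A(n)-1+o(1)=-e^{-n\epsilon}+o(1)=1+o(1).$$
Between $\epsilon(s)$ and $\epsilon(s+1)$ we have $E_s'\sim-s^2/(2\pi i)$. Hence $\epsilon(s+1)-\epsilon(s)\sim-2\pi i/s^2$, which says that $L_\theta(s+1)-L_\theta(s)\to1$.

The same argument with $-i$ in place of $i$ in the definitions of $\Pi$, of the chart and of the range of $\epsilon$ gives an angle of $c_0$ for which the limit is $-1$. It must be the other angle.
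\end{proof}

Call a simple arc in $\CC$ \emph{admissible} for $p/q$ if it has three properties. It is piecewise smooth without cusps. It joins $i\theta_p$ to $i\theta_{p+1}$. Near each endpoint $i\theta$ it is smooth and invariant under $i\theta+w\mapsto i\theta+2^{-q}w$. The arc $\Upsilon$ is admissible.

\begin{prop}\label{quasi}
The image of an admissible arc under $\Psi_\M$, together with $c_0$, is a quasicircle.
\end{prop}

\begin{proof}
By (c) it suffices to find a bi-Lipschitz parametrization near $c_0$. Write $L_\pm$ for the two functions in Lemma \ref{speed}, according to the sign of the limit. Let $b<\pi/(2q\log2)$. By (d), $\Psi_\M(i\theta+2^{-qs})\to c_0$ as $\Re s\to\infty$ with $|\Im s|<b$. So $L_\pm$ is univalent far to the right in this strip. The functions $L_\pm(\cdot+n)-L_\pm(n)$ fix $0$ and send $1$ to $\pm1+o(1)$. By Koebe's theorem they form a normal family whose limits are univalent.

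In the coordinate $s$, each end of the arc lies in such a strip. It is a smooth simple curve $s_\pm(\sigma)$ with $s_\pm(\sigma+1)=s_\pm(\sigma)+1$. For large $\sigma>0$ put $P(\pm\sigma)=L_\pm(s_\pm(\sigma))$. By normality $P(\pm\sigma)=L_\pm(\sigma)+O(1)$. So Lemma \ref{speed} gives $P(\sigma)\sim\sigma$ as $\sigma\to\pm\infty$, and
$$|P(\sigma)-P(\sigma')-(\sigma-\sigma')|\le\tfrac12|\sigma-\sigma'|+C$$
when $\sigma,\sigma'$ are large in modulus and have the same sign.

It follows that $|P(\sigma)-P(\sigma')|\asymp|\sigma-\sigma'|$ whenever $|\sigma|$ and $|\sigma'|$ are large. For opposite signs this comes from $P(\sigma)\sim\sigma$. For equal signs it comes from the last inequality if $|\sigma-\sigma'|\ge4C$, and from the univalence of the limits otherwise. Dividing by $|P(\sigma)P(\sigma')|\asymp|\sigma\sigma'|$, we see that $1/\sigma\mapsto\epsilon=2\pi i/P(\sigma)$ is bi-Lipschitz near $0$.
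\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{limbs}}

We first show that $\Phi(c)\to c_0'$ as $c\to c_0$ in $\Omega^*$. Let $\nu=\nu(c)$ be the multiplier of $Q_{\Phi(c)}$ at $\phi_{1,c}(\alpha)$. It is continuous on $\Omega^*$ by Lemma \ref{cont}. By Lemma \ref{return}, $\phi_{1,c}$ is a $\kappa$-quasiconformal conjugacy between repelling germs with multipliers $\lambda^q$ and $\nu^q$. It descends to the quotient tori. By Teichm\"uller's theorem for tori, $\nu^q$ has a logarithm within distance $\log\kappa$ of $\Log\lambda^q$ in the hyperbolic metric of the right half-plane (compare \cite{LP1}). So $\nu^q\to1$ as $c\to c_0$.

Since $\overline\Omega$ is a closed Jordan domain, the cluster set of $\nu$ at $c_0$ is connected. Being finite, it is a single point. Thus $\Phi(c)$ converges to a point of the main cardioid. Approaching $c_0$ within the limb shows that this point lies in $\overline{\WW'}$, so it is $c_0'$.

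Put $\Phi(c_0)=c_0'$. By Proposition \ref{Phi}, $\Phi$ is now continuous and injective on $\overline\Omega$, and it equals $\xi$ on all of $\M_{p/q}$. Hence $\Omega'=\Phi(\Omega)$ is the Jordan domain bounded by $\Psi_\M(\Upsilon')\cup\{c_0'\}$, where
$$\Upsilon'=h(\hR(\Upsilon))+i\omega .$$
The arc $\Upsilon'$ is piecewise smooth without cusps, because $h$ and $\hR$ are diffeomorphisms. Its ends are invariant under scaling by $2^{-q}$, by \eqref{R}, \eqref{cone} and the equation $h\circ\hg^{\,q}=2^qh$. Its endpoints are two distinct rational angles. By (d) the parameter rays with these angles land at $c_0'$. So $\Upsilon'$ is admissible for $p'/q$.

By Proposition \ref{quasi}, both $\Omega$ and $\Omega'$ are quasidisks. By Theorem \ref{qc} and (c), the map $\Phi:\Omega\to\Omega'$ extends to a quasiconformal homeomorphism of $\Chat$. This proves Theorem \ref{main}.

Finally, the connected set $\LL_{p'/q}\setminus\{c_0'\}$ meets $\Omega'$ and avoids $\partial\Omega'$, so it lies in $\Omega'$. By Proposition \ref{Phi}, $\Phi$ maps $\LL_{p/q}$ into $\LL_{p'/q}$ and the rest of $\overline\Omega$ outside $\M$. Therefore $\Phi(\LL_{p/q})=\LL_{p'/q}$, which proves Theorem \ref{limbs}. \qed

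\end{document}
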